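\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbf{N}}
\newcommand{\Prob}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}

\title{Hausdorff dimension of uniform random covering sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega_1,\omega_2,\ldots$ be independent points with an arbitrary
common distribution in a complete separable metric space. We determine
the almost sure Hausdorff dimension of the set of points that, for every
large $N$, lie within distance $N^{-\alpha}$ of one of
$\omega_1,\ldots,\omega_N$. The formula holds for every $\alpha$ outside a
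countable set. Previously only upper and lower bounds were known, and we
show that both can be strict. We evaluate the formula explicitly for the
Patterson measure of a finitely generated Fuchsian group of the second
kind with cusps.
\end{abstract}

\maketitle

\section{Introduction}

Choose points $\omega_1,\omega_2,\ldots$ independently at random, and let
$(r_n)$ decrease to $0$. There are two natural ways in which a point $y$
can be approximated by the sample at the rate $(r_n)$. The first is that
$\dist(\omega_n,y)<r_n$ for infinitely many $n$. For uniformly distributed
points on the circle this leads to the covering problem of A.~Dvoretzky
\cite{Dvoretzky}, which was solved by L.~Shepp \cite{Shepp}. The Hausdorff
dimension of the set of such $y$ was found for $r_n=n^{-\alpha}$ by
A.-H.~Fan and J.~Wu \cite{FanWu}, and by S.~Seuret \cite{Seuret} when the
points are drawn from a Gibbs measure.

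The second way is modelled on Dirichlet's theorem. It requires that for
\emph{every} large $N$ there is an $n\leq N$ with
$\dist(\omega_n,y)<r_N$. The points $y$ with this property form the
\emph{uniform covering set}, which we denote by $U_\alpha$ when
$r_N=N^{-\alpha}$. D.~H.~Kim and L.~Liao \cite{KimLiao} computed its
dimension when $(\omega_n)$ is an orbit of an irrational rotation. The
random version was introduced by H.~Koivusalo, L.~Liao and T.~Persson
\cite{KLP}, for Lebesgue measure on the circle. For an orbit of an
expanding Markov map that is typical for a Gibbs measure, Y.~He and L.~Liao
\cite{HeLiao} showed that the dimension is given by the multifractal
spectrum of the measure.

Z.-N.~Hu, B.~Li and Y.-J.~Wang \cite{HLW} took up the problem for
independent points with a general distribution $\mu$ in a complete
separable metric space, assuming only that spheres have measure zero. They
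proved that almost surely
\begin{equation} \label{eq:hlw}
\dimh\{y;\ \overline d_\mu(y)<1/\alpha\}
\leq \dimh U_\alpha \leq
\dimh\{y;\ \underline d_\mu(y)\leq 1/\alpha\},
\end{equation}
where $\overline d_\mu$ and $\underline d_\mu$ are the upper and lower
local dimensions of $\mu$. As far as we know, these are the best general
estimates. They leave open what happens at the points where
$\underline d_\mu<1/\alpha<\overline d_\mu$, and the left side can be $0$
while the right side is the dimension of the whole space.

In this paper we determine $\dimh U_\alpha$ for every $\mu$ and all but
countably many $\alpha$. The answer depends on \emph{how many} scales $r$
there are at which $\mu(B(y,r))<r^{1/\alpha}$. To pass through a stretch of
such scales, $y$ has to stay close to a single sample point. The
probability of this is governed by the length of the stretch, and not by
how small the measure becomes inside it. The local dimensions do not record
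these lengths, and we show that they do not determine $\dimh U_\alpha$.

\section{Results}

Let $X$ be a complete separable metric space and let $\mu$ be a Borel
probability measure on $X$. Put $\Omega=X^\nat$ and let $\Prob$ be the
completion of $\mu^\nat$. Given positive numbers $r_N$ that decrease to $0$,
define for $\omega\in\Omega$
\[
U^p(\omega)=\bigcap_{N=p}^\infty\bigcup_{n=1}^N B(\omega_n,r_N)
\qquad\text{and}\qquad
U(\omega)=\bigcup_{p=1}^\infty U^p(\omega).
\]
If $r_N=N^{-\alpha}$ we write $U_\alpha$ for $U$.

By a \emph{gauge} we mean a non-decreasing function
$\varphi\colon\nat\to[0,\infty)$ with bounded increments. The main example
is $\varphi(j)=sj$. A scale $j\in\nat$ is \emph{light} for $y\in X$ if
\[
\mu(B(y,e^{-j}))<e^{-\varphi(j)},
\]
and \emph{heavy} otherwise. Let $H_\varphi$ be the set of points that have
infinitely many heavy scales, and define the \emph{cost} of $y$ up to scale
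$j$ by
\[
c_\varphi(y,j)=\sum_{\substack{1\leq i<j\\ i\text{ light for }y}}
\bigl(\varphi(i+1)-\varphi(i)\bigr).
\]
For a Borel set $F\subset X$, let $D_\mu(\varphi,F)$ be the supremum of
those $\gamma>0$ for which there is a probability measure $\nu$ with
$\nu(F\cap H_\varphi)=1$ and
\begin{equation} \label{eq:def}
\liminf_{j\to\infty}
\frac{-\log\nu(B(y,e^{-j}))-c_\varphi(y,j)}{j}\geq\gamma
\qquad\text{for $\nu$-a.e.\ }y.
\end{equation}
If there is no such $\gamma$, then $D_\mu(\varphi,F)=0$. When
$\varphi(j)=sj$ and $F=X$ we write simply $D_\mu(s)$. In that case the cost
is $s$ times the number of light scales below $j$.

\begin{theorem} \label{thm:main}
The function $D_\mu$ is non-decreasing on $(0,\infty)$, and for every
$\alpha>0$, almost surely,
\[
\lim_{s\uparrow 1/\alpha}D_\mu(s)\leq\dimh U_\alpha\leq
\lim_{s\downarrow 1/\alpha}D_\mu(s).
\]
In particular, for all but countably many $\alpha$,
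\[
\dimh U_\alpha=D_\mu(1/\alpha)\qquad\text{almost surely.}
\]
\end{theorem}

At a jump of $D_\mu$ the theorem gives only bounds, and there the dimension
can depend on constant factors in the radii. For Lebesgue measure on the
circle, $D_\mu$ jumps from $0$ to $1$ at $s=1$. With $r_N=c/N$, the
dimension tends to $0$ with $c$ but exceeds $0.21$ for $c=1$
\cite[Theorems~4 and~5]{KLP}. We do not treat this critical case.

Theorem~\ref{thm:main} is a special case of the next result, which allows
other radii and intersections with a fixed set. The conditions in its two
parts differ only by a power of the logarithm of the radius. Let
\[
N_j=\min\{N;\ r_N\leq e^{-j}\}.
\]

\begin{theorem} \label{thm:general}
Let $\varphi$ be a gauge and let $F\subset X$ be a Borel set.
\begin{enumerate}[label=\roman*)]
\item If $N_j\geq j^3e^{\varphi(j)}$ for all large $j$, then almost surely
$\dimh(U\cap F)\geq D_\mu(\varphi,F)$.
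\item If $\sum_j N_je^{-\varphi(j)}<\infty$, then almost surely
$\dimh(U\cap F)\leq D_\mu(\varphi,F)$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proof}, using lemmas from
Sections~\ref{sec:frostman} and~\ref{sec:prob}. If $r_N=N^{-\alpha}$ then
$N_j=\lceil e^{j/\alpha}\rceil$, so whenever $s<1/\alpha<t$ we get
$D_\mu(s)\leq\dimh U_\alpha\leq D_\mu(t)$ almost surely. This proves
Theorem~\ref{thm:main}.

In terms of hitting times, the result has no exceptional parameters. Let
$\tau(y,r)=\inf\{n;\ \dist(\omega_n,y)<r\}$ and
\[
R(y)=\limsup_{r\to0}\frac{\log\tau(y,r)}{-\log r}.
\]
A point $y$ is in $U_\alpha$ exactly when $\tau(y,N^{-\alpha})\leq N$ for
all large $N$, so that
$\{R<1/\alpha\}\subset U_\alpha\subset\{R\leq1/\alpha\}$, as noted in
\cite{HLW}. Hence $\{R<s\}$ is the union of the sets $U_\alpha$ with
rational $\alpha>1/s$, and we obtain the following.

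\begin{corollary}
Almost surely, for all $s>0$ simultaneously,
\[
\dimh\{y;\ R(y)<s\}=\lim_{t\uparrow s}D_\mu(t).
\]
\end{corollary}

\subsection{Two examples}

The first example shows that both inequalities in \eqref{eq:hlw} can be
strict, and that the multifractal spectra of $\underline d_\mu$ and
$\overline d_\mu$ do not determine $\dimh U_\alpha$.

\begin{example}
Let $X=\prod_{j\geq1}\{1,\ldots,q_j\}$, where two sequences that first
differ in position $k$ are at distance $e^{-k}$. Let $\mu$ be the product
of the uniform measures. Every open ball of radius $e^{-j}$ has measure
$e^{-m(j)}$, where $m(j)=\log(q_1\cdots q_j)$, so the cost $c(j)$ for the
gauge $sj$ is the same at all points. If $\nu$ is any probability measure
on $X$, then by the Borel--Cantelli lemma $\nu$-a.e.\ $y$ satisfies
$\nu(B(y,e^{-j}))\geq j^{-2}e^{-m(j)}$ for all large $j$. Thus $\nu=\mu$ is
optimal in \eqref{eq:def}, and
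\[
D_\mu(s)=\max\Bigl(0,\ \liminf_{j\to\infty}\frac{m(j)-c(j)}{j}\Bigr)
\]
provided that there are infinitely many heavy scales.

Up to a bounded error, $m$ can be any non-negative, non-decreasing
function. Take $0<\beta_1<s<\beta_2$ and a rapidly increasing sequence
$(j_n)$ with $j_{n+1}/j_n\to\infty$, and let $m(j)=\beta_2j_n$ for
$j_n\leq j<\beta_2j_n/\beta_1$. For the remaining $j$ we consider two
choices.

If $m(j)=\beta_1j$ for the remaining $j$, then the light scales fill the
intervals $[j_n,\beta_2j_n/s]$, up to bounded errors at the endpoints. The
lower limit is attained along $j=\beta_2j_n/\beta_1$, and
$D_\mu(s)=s\beta_1/\beta_2$. If instead $m(j)=\beta_2j$ for the remaining
$j$, then all but $o(j_n)$ of the scales below $\beta_2j_n/s$ are light,
and $D_\mu(s)=0$.

In both cases $\dimh X=\beta_1$, and $\underline d_\mu=\beta_1$ and
$\overline d_\mu=\beta_2$ everywhere. For $\beta_1<1/\alpha<\beta_2$ the two
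sides of \eqref{eq:hlw} are therefore $0$ and $\beta_1$. The true dimension
is $\beta_1/(\alpha\beta_2)$ in the first case and $0$ in the second.
\end{example}

The same phenomenon occurs for measures that arise in hyperbolic geometry.

\begin{example} \label{ex:fuchs}
Let $\Gamma$ be a non-elementary, finitely generated Fuchsian group that
contains a parabolic element and whose limit set $X$ is not the whole
circle. Let $\mu$ be its Patterson measure and $\delta$ its critical
exponent. Then $1/2<\delta<1$ and $\dimh X=\delta$
\cite{Beardon68,Beardon71,Sullivan}. Write $s=1/\alpha$, and for
$2\delta-1<s<\delta$ put
\[
b=\frac{2s(1-\delta)(\delta-s)}{(1-s)(s+1-2\delta)}.
\]
For every $s\neq\delta$, almost surely,
\[
\dimh U_\alpha=
\begin{cases}
\delta & \text{if } s>\delta,\\
\frac12-\sqrt{b(1-b)} & \text{if } 2\delta-1<s<\delta
  \text{ and } b<\frac12,\\
0 & \text{otherwise.}
\end{cases}
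\]
So as $s$ increases to $\delta$ the dimension rises continuously from $0$
to $1/2$, and then it jumps to $\delta$. By contrast, the lower bound in
\eqref{eq:hlw} is $0$ for all $s<\delta$, since $\overline d_\mu=\delta$
outside the countable set of parabolic points. The formula is derived in
Section~\ref{sec:example}.
\end{example}

\subsection{Notation and known facts}

We write $\nat=\{1,2,\ldots\}$, and $B(y,r)$ is an open ball. Measures on
$X$ are Borel measures. The function $y\mapsto\mu(B(y,r))$ is lower
semicontinuous, so $H_\varphi$ and $c_\varphi(\cdot,j)$ are Borel
measurable. For a gauge $\varphi$ we put
$\kappa=\sup_j(\varphi(j+1)-\varphi(j))$.

Call a probability measure $\theta$ an \emph{$(M,\gamma)$-measure} if
$\theta(B(y,r))\leq Mr^\gamma$ for all $y\in X$ and $r>0$. We use
Frostman's lemma in the form due to J.~D.~Howroyd \cite{Howroyd} (see also
\cite[Theorem~8.17]{Mattila}): if $A$ is a Borel subset of a complete
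separable metric space and $\dimh A>\gamma>0$, then $A$ carries an
$(M,\gamma)$-measure for some $M$. Conversely, $\dimh A\geq\gamma$ if $A$
carries an $(M,\gamma)$-measure, or a non-zero finite measure $\theta$
whose energy
\[
I_\gamma(\theta)=\iint\dist(y,z)^{-\gamma}
\,\mathrm d\theta(y)\,\mathrm d\theta(z)
\]
is finite.

\section{A lemma about random Frostman measures} \label{sec:frostman}

For the upper bound we need to produce a measure that satisfies
\eqref{eq:def}. It will be the mean of a Frostman measure on the random
set. For $G\subset\Omega\times X$, write $G_\omega=\{y;\ (\omega,y)\in G\}$.

\begin{lemma} \label{lem:mean}
Let $A\subset X$ and $G\subset\Omega\times A$ be Borel sets. Then
$\omega\mapsto\dimh G_\omega$ is $\Prob$-measurable. If $\gamma>0$ and
$\Prob(\dimh G_\omega>\gamma)>0$, then there are a constant $C$ and a
probability measure $\nu$ with $\nu(A)=1$ such that
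\[
\nu(B(y,r))\leq Cr^\gamma\,\Prob\bigl(G_\omega\cap B(y,r)\neq\emptyset\bigr)
\qquad\text{for all } y\in X,\ r>0.
\]
\end{lemma}

\begin{proof}
The probability measures on $X$ form a Polish space in the weak topology,
and the $(M,\gamma)$-measures form a closed subset. The map
$(\omega,\theta)\mapsto\theta(G_\omega)$ is Borel
\cite[Theorem~17.25]{Kechris}. Hence
\[
\{(\omega,\theta);\ \theta\text{ is an $(M,\gamma)$-measure and }
\theta(G_\omega)=1\}
\]
is a Borel set. Its projection $\Omega_{M,\gamma}$ to $\Omega$ is analytic,
and therefore $\Prob$-measurable. The same is true of the event that
$G_\omega$ meets a given ball. Since $\dimh G_\omega$ is the supremum of $0$
and the rational $\gamma>0$ for which
$\omega\in\bigcup_{M\in\nat}\Omega_{M,\gamma}$, it is measurable.

If $\Prob(\dimh G_\omega>\gamma)>0$, then $\Prob(\Omega_{M,\gamma})>0$ for
some $M$. By the Jankov--von Neumann theorem \cite[Theorem~18.1]{Kechris},
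there is a $\Prob$-measurable choice of an $(M,\gamma)$-measure
$\theta_\omega$ on $G_\omega$ for $\omega\in\Omega_{M,\gamma}$. Put
\[
\nu=\frac{1}{\Prob(\Omega_{M,\gamma})}
\int_{\Omega_{M,\gamma}}\theta_\omega\,\mathrm d\Prob(\omega).
\]
The estimate follows because $\theta_\omega(B(y,r))$ is at most
$Mr^\gamma$, and is $0$ unless $G_\omega$ meets $B(y,r)$.
\end{proof}

If $y\in U(\omega)$ is different from $\omega_1,\ldots,\omega_m$, then for
large $N$ it lies in none of the balls
$B(\omega_1,r_N),\ldots,B(\omega_m,r_N)$. Changing finitely many
coordinates of $\omega$ therefore changes $U(\omega)$ by only a finite set.
By Lemma~\ref{lem:mean} and Kolmogorov's zero-one law, $\dimh(U\cap F)$ is
almost surely constant for every Borel set $F$ (compare
\cite[Theorem~2.1]{HLW}).

\section{Probabilistic lemmas} \label{sec:prob}

In the first two lemmas we assume that $\sum_jN_je^{-\varphi(j)}<\infty$.
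Fix $p$ and put $J_i=\max(p,N_{i+1})$. Since $\varphi$ has bounded
increments,
\begin{equation} \label{eq:sum}
\sum_i J_ie^{-\varphi(i)}<\infty.
\end{equation}
Moreover, if $z\in U^p$ then
\begin{equation} \label{eq:witness}
\text{for every $i$ there is an $n\leq J_i$ with }
\dist(\omega_n,z)<e^{-i-1}.
\end{equation}

\begin{lemma} \label{lem:hit}
There is a constant $C$ such that for all $y\in X$ and $j\in\nat$,
\[
\Prob\bigl(U^p\cap B(y,e^{-j})\neq\emptyset\bigr)\leq Ce^{-c_\varphi(y,j)}.
\]
\end{lemma}

\begin{proof}
Write $B_i=B(y,e^{-i})$, and let $\Lambda$ be the set of scales $i<j$ that
are light for $y$. We may assume that $\Lambda$ is not empty. Suppose that
$U^p$ meets $B_j$. By \eqref{eq:witness}, for every $i<j$ there is an
$n\leq J_i$ with $\omega_n\in B_i$.

Let $i_1=\min\Lambda$, choose $n_1\leq J_{i_1}$ with
$\omega_{n_1}\in B_{i_1}$, and let $h_1$ be the largest element of
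$\Lambda$ for which $\omega_{n_1}\in B_{h_1}$. If $h_1\neq\max\Lambda$, let
$i_2$ be the next element of $\Lambda$ and repeat. This divides $\Lambda$
into consecutive blocks $\Lambda\cap[i_a,h_a]$, $a=1,\ldots,k$, and gives
indices $n_a\leq J_{i_a}$ with $\omega_{n_a}\in B_{h_a}$. The indices are
distinct, since $\omega_{n_a}$ is not in $B_{i_{a+1}}$ while all the points
chosen later are.

Consider a fixed division of $\Lambda$ into consecutive blocks. The scales
$h_a$ are light, so by independence the probability that such distinct
indices exist is at most $\prod_aJ_{i_a}e^{-\varphi(h_a)}$. Also,
\[
c_\varphi(y,j)\leq\sum_{a=1}^k\bigl(\varphi(h_a+1)-\varphi(i_a)\bigr)
\leq\sum_{a=1}^k\bigl(\varphi(h_a)-\varphi(i_a)+\kappa\bigr),
\]
so this probability is at most
$e^{-c_\varphi(y,j)}\prod_ae^\kappa J_{i_a}e^{-\varphi(i_a)}$. A division is
determined by the set $\{i_1,\ldots,i_k\}$. Summing over all divisions
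proves the lemma with
\[
C=\prod_{i=1}^\infty\bigl(1+e^\kappa J_ie^{-\varphi(i)}\bigr),
\]
which is finite by \eqref{eq:sum}.
\end{proof}

The next lemma sharpens a step in \cite{HLW}, where the points of
$U_\alpha$ with $\underline d_\mu>1/\alpha$ are shown to form a set of
dimension zero.

\begin{lemma} \label{lem:countable}
Almost surely, $U^p\setminus H_\varphi\subset\{\omega_n;\ n\in\nat\}$.
\end{lemma}

\begin{proof}
Fix an integer $q\geq3$. A \emph{$q$-chain} consists of scales
$q=i_0<i_1<\cdots<i_k$ and distinct indices $n_0,\ldots,n_k$ with
$n_a\leq J_{i_a}$, such that for $a=1,\ldots,k$ the ball
$B(\omega_{n_{a-1}},4e^{-i_a})$ contains $\omega_{n_a}$ and has measure at
most $e^{-\varphi(i_a-2)}$. Conditioning successively on
$\omega_{n_0},\omega_{n_1},\ldots$ shows that given scales and indices form
a chain with probability at most $\prod_{a\geq1}e^{-\varphi(i_a-2)}$. The
expected number of $q$-chains is thus at most
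\[
J_q\prod_{i>q}\bigl(1+J_ie^{-\varphi(i-2)}\bigr)<\infty.
\]
Hence almost surely there are only finitely many $q$-chains for each $q$.

Suppose that $y\in U^p\setminus H_\varphi$ is not a sample point, and choose
$q\geq3$ so that all scales $i\geq q-2$ are light for $y$. By
\eqref{eq:witness} there is an $n_0\leq J_q$ with
$\dist(\omega_{n_0},y)<e^{-q}$. Given $n_{a-1}$, let $i_a$ be the first
scale with $\dist(\omega_{n_{a-1}},y)\geq e^{-i_a}$, and choose
$n_a\leq J_{i_a}$ with $\dist(\omega_{n_a},y)<e^{-i_a}$. The scales are
strictly increasing and the indices are distinct. Since $1+e<4$ and
$4+e<e^2$,
\[
\omega_{n_a}\in B(\omega_{n_{a-1}},4e^{-i_a})\subset B(y,e^{-(i_a-2)}).
\]
This gives $q$-chains of every length, which almost surely does not happen.
\end{proof}

For the lower bound we use the weighted second moment method, as in
percolation on trees \cite{Lyons} and in the theory of random covering
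\cite{Kahane}. As in \cite{KLP}, independence between scales is obtained by
dividing the sample into blocks. From now on $\varphi$ is an arbitrary
gauge.

Divide $\nat$ into consecutive intervals $Q_1,Q_2,\ldots$ with
$\#Q_i=\lceil ie^{\varphi(i)}\rceil$. For $y\in H_\varphi$, cut the sequence
of scales after each heavy scale. This divides the scales into finite
intervals, the \emph{runs} of $y$. In a run $[i,h]$ the scale $h$ is heavy
and all the others are light. For such a run, define the event
\[
A_i(y)=\{\omega;\ \omega_n\in B(y,e^{-h})\text{ for some }n\in Q_i\}.
\]
If no run of $y$ begins at $i$, let $A_i(y)=\Omega$. Since $h$ is heavy and
$x\mapsto1-e^{-ix}$ is concave,
\begin{equation} \label{eq:run}
\Prob(A_i(y))\geq1-\exp\bigl(-ie^{\varphi(i)-\varphi(h)}\bigr)
\geq(1-e^{-i})\,e^{\varphi(i)-\varphi(h)}.
\end{equation}
Let
\[
Z_j(y)=\prod_{i=1}^j\frac{\chi_{A_i(y)}}{\Prob(A_i(y))}.
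\]
This is jointly measurable in $\omega$ and $y$. Its $i$th factor has mean
$1$ and depends only on $(\omega_n)_{n\in Q_i}$.

\begin{lemma} \label{lem:corr}
There is a constant $C$ such that if $y,z\in H_\varphi$, $k\in\nat$ and
$\dist(y,z)\geq e^{-k-1}$, then
\[
\E\bigl(Z_j(y)Z_j(z)\bigr)\leq Ce^{c_\varphi(y,k)}
\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}
By independence the left side equals $\prod_{i\leq j}\lambda_i$, where
\[
\lambda_i=\frac{\Prob(A_i(y)\cap A_i(z))}{\Prob(A_i(y))\,\Prob(A_i(z))}.
\]
Here $\lambda_i=1$ unless $y$ has a run $[i,h]$ and $z$ has a run $[i,h']$.
In that case let $g=\min(h,h')$.

If $g\geq k+2$, then the balls $B(y,e^{-h})$ and $B(z,e^{-h'})$ are
disjoint. Denote their measures by $m$ and $m'$. Since
$1-m-m'\leq(1-m)(1-m')$, the complements of $A_i(y)$ and $A_i(z)$ have
non-positive covariance. So do the events themselves, and $\lambda_i\leq1$.

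If $g\leq k+1$, then \eqref{eq:run} gives
\[
\lambda_i\leq\frac{1}{\max\bigl(\Prob(A_i(y)),\Prob(A_i(z))\bigr)}
\leq\frac{e^{\varphi(g)-\varphi(i)}}{1-e^{-i}}.
\]
The scales $i,\ldots,g-1$ are at most $k$, they are light for $y$, and they
belong to the run of $y$ that begins at $i$. Different runs are disjoint,
so the exponents $\varphi(g)-\varphi(i)$ add up to at most
$c_\varphi(y,k+1)\leq c_\varphi(y,k)+\kappa$. The lemma follows with
$C=e^\kappa\prod_i(1-e^{-i})^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}} \label{sec:proof}

\subsection{The lower bound}

Assume that $N_j\geq j^3e^{\varphi(j)}$ for all large $j$. Let
$M_i=\max Q_i$. Then $M_i\leq2i^2e^{\varphi(i)}\leq N_{i-1}$ for all large
$i$. Consider the decreasing sequence of closed sets
\[
V_j=\{y;\ \text{for each $i\leq j$ there is an $n\leq M_i$ with }
\dist(\omega_n,y)\leq e^{-i}\}.
\]
If $N$ is large and $N_{i-1}\leq N<N_i$, then $M_i\leq N$ and $e^{-i}<r_N$.
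Hence $\bigcap_jV_j\subset U$. If $Z_j(y)>0$ then $y\in V_j$, since every
scale $i\leq j$ lies in a run $[i',h]$ with $i'\leq i\leq h$, and
$A_{i'}(y)$ occurs.

We may assume that $D_\mu(\varphi,F)>0$. Let
$0<\gamma<\gamma'<D_\mu(\varphi,F)$, and take a measure on $F\cap H_\varphi$
that satisfies \eqref{eq:def} with an exponent greater than $\gamma'$.
Restricting it to a suitable compact set and normalising, we get a
probability measure $\nu$ on a compact set $K\subset F\cap H_\varphi$ of
diameter less than $1/e$, and a constant $C_1$, such that
\[
\nu(B(y,e^{-k}))\leq C_1e^{-\gamma'k-c_\varphi(y,k)}
\qquad\text{for all }y\in K,\ k\in\nat.
\]
In particular $\nu$ has no atoms. Define random measures by
$\mathrm d\theta_j=Z_j\,\mathrm d\nu$. Then $\theta_j$ is concentrated on
$K\cap V_j$. Split $K\times K$ according to the value of $k$ for which
$e^{-k-1}\leq\dist(y,z)<e^{-k}$. Lemma~\ref{lem:corr} gives
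\begin{align*}
\E I_\gamma(\theta_j)
&\leq C\sum_{k=1}^\infty e^{\gamma(k+1)}
\int e^{c_\varphi(y,k)}\,\nu(B(y,e^{-k}))\,\mathrm d\nu(y)\\
&\leq CC_1e^\gamma\sum_{k=1}^\infty e^{-(\gamma'-\gamma)k},
\end{align*}
which is finite and independent of $j$.

The total masses $\theta_j(K)$ form a martingale with mean $1$. It is
bounded in $L^2$ because $\theta_j(K)^2\leq I_\gamma(\theta_j)$, so with
positive probability it converges to a positive, finite limit. By Fatou's
lemma, $\liminf_jI_\gamma(\theta_j)<\infty$ almost surely. When both of
these happen, choose a weakly convergent subsequence of $(\theta_j)$ along
which the energies are bounded. Its limit is a non-zero measure on
$K\cap\bigcap_jV_j\subset U\cap F$, and has finite $\gamma$-energy by lower
semicontinuity.

Thus $\dimh(U\cap F)\geq\gamma$ with positive probability, and hence almost
surely. Part~i) follows on letting $\gamma$ increase to $D_\mu(\varphi,F)$.
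\qed

\subsection{The upper bound}

Assume that $\sum_jN_je^{-\varphi(j)}<\infty$, and let $\gamma>0$ be such
that $\dimh(U\cap F)>\gamma$ with positive probability. By
Lemma~\ref{lem:countable}, $U\setminus H_\varphi$ is almost surely
countable. Hence there is a $p$ such that
$\dimh(U^p\cap F\cap H_\varphi)>\gamma$ with positive probability. Apply
Lemma~\ref{lem:mean} with $A=F\cap H_\varphi$ and
$G_\omega=U^p(\omega)\cap A$, and then Lemma~\ref{lem:hit}. This gives a
probability measure $\nu$ on $F\cap H_\varphi$ with
\[
\nu(B(y,e^{-j}))\leq Ce^{-\gamma j-c_\varphi(y,j)}
\qquad\text{for all }y\in X,\ j\in\nat.
\]
So \eqref{eq:def} holds, and $\gamma\leq D_\mu(\varphi,F)$. This proves
part~ii).
\qed

\section{Proofs for Example~\ref{ex:fuchs}} \label{sec:example}

\subsection{Excursions into the cusps}

Let $\Gamma$ act on the unit disc, and give $X$ the Euclidean metric. Fix a
$\Gamma$-invariant family of disjoint open horodiscs $\mathcal H_p$, one at
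each parabolic point $p$, none of which contains the origin. Let $T_p$ be
the hyperbolic distance from the origin to $\mathcal H_p$. The Euclidean
diameter of $\mathcal H_p$ is comparable to $e^{-T_p}$. Since the horodiscs
are disjoint,
\begin{equation} \label{eq:sep}
|p-q|\gtrsim e^{-T}\qquad\text{if }p\neq q\text{ and }T_p,T_q=T+O(1).
\end{equation}

For $y\in X$, let $y_t$ be the point at hyperbolic distance $t$ from the
origin on the ray towards $y$. Let $\rho(y,t)$ be the hyperbolic distance
from $y_t$ to the complement of $\bigcup_p\mathcal H_p$. The global measure
formula of D.~Sullivan \cite{Sullivan} and of B.~Stratmann and S.~Velani
\cite{StratmannVelani} states that, uniformly for $y\in X$ and $t>0$,
\begin{equation} \label{eq:gmf}
\log\mu(B(y,e^{-t}))=-\delta t+(1-\delta)\rho(y,t)+O(1).
\end{equation}

If $s>\delta$, then all large scales are heavy at every point, and
$D_\mu(s)=\dimh X=\delta$. From now on let $a=2\delta-1$ and $a<s<\delta$,
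and put
\[
u=\frac{1-\delta}{s-a}>1,\qquad v=\frac{1-\delta}{1-s}<1.
\]
Direct computation shows that
\begin{equation} \label{eq:identities}
b=s(u-v)=2sv(u-1)
\qquad\text{and}\qquad
su-\delta=a(u-1)>0.
\end{equation}
We shall prove that
\begin{equation} \label{eq:goal}
D_\mu(s)=\max\Bigl(0,\ \sup_{x>0}\psi(x)\Bigr),
\qquad\text{where }\psi(x)=\frac{(1-2b)x-2b}{x(x+2)}.
\end{equation}
For $\gamma>0$, the inequality $\psi(x)\geq\gamma$ has a positive solution
exactly when $1-2b-2\gamma\geq2\sqrt{2b\gamma}$, that is, when
$(\sqrt{2\gamma}+\sqrt b)^2\leq1-b$. So the value in \eqref{eq:goal} is
$\frac12-\sqrt{b(1-b)}$ if $b<\frac12$, and $0$ otherwise. It is continuous
in $s$ and vanishes for $s$ close to $a$. The formula in
Example~\ref{ex:fuchs} then follows from Theorem~\ref{thm:main}, which also
shows that $D_\mu(s)=0$ for $s\leq a$.

For a parabolic point $p$ and $y\neq p$, write $T=T_p$ and
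$|y-p|=e^{-T-L}$. We call $(T,L)$ the \emph{excursion} of $y$ at $p$. By
elementary hyperbolic geometry, the distance from $y_t$ to the complement
of $\mathcal H_p$ is
\[
\max\bigl(0,\ \min(t-T,\ T+2L-t)\bigr)+O(1).
\]
So while $y_t\in\mathcal H_p$, formula \eqref{eq:gmf} reads
\[
\log\mu(B(y,e^{-t}))+st
=\min\bigl((s-a)(t-uT),\ (1-s)(v(T+2L)-t)\bigr)+O(1).
\]
The minimum is largest at $t=T+L$, where it equals $(s-a)(L-(u-1)T)$.
Hence there is a constant $c_0$ such that the excursion contains a heavy
scale only if
\begin{equation} \label{eq:deep}
L\geq(u-1)T-c_0.
\end{equation}
If \eqref{eq:deep} holds, then with $O(1)$ exceptions the heavy scales in
the excursion are the integers $j$ with
\begin{equation} \label{eq:heavy}
uT\leq j\leq v(T+2L).
\end{equation}

\subsection{The upper bound in \eqref{eq:goal}}

Suppose that $\nu$ is concentrated on $H_\varphi$ and satisfies
\eqref{eq:def} with an exponent $\gamma'>0$, where $\varphi(j)=sj$. Then
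$\nu$ has no atoms, so the parabolic points can be ignored.

Fix a large constant $T_*$, and call an excursion \emph{deep} if $T\geq T_*$
and \eqref{eq:deep} holds. For a non-parabolic $y\in H_\varphi$, all but
finitely many heavy scales belong to deep excursions, so there are
infinitely many of these. List them in order, at points $p_1,p_2,\ldots$,
and let $(T_i,L_i)$ be the $i$th one with both entries rounded down to
integers. Since the horodiscs are disjoint,
\begin{equation} \label{eq:order}
T_{i+1}\geq T_i+2L_i-O(1).
\end{equation}
If $T_*$ is large enough, this gives $T_{i+1}\geq uT_i$. Put
\[
t_n=T_n+L_n\qquad\text{and}\qquad S_n=\sum_{i<n}L_i.
\]
Then $n=O(\log t_n)$. By \eqref{eq:heavy},
\begin{equation} \label{eq:cost}
c_\varphi(y,t_n)=suT_n-s\sum_{i<n}\bigl(v(T_i+2L_i)-uT_i\bigr)+O(n),
\end{equation}
where the implied constant may depend on $y$.

We count the points $p_n$ that can occur for a given sequence
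$w=(T_1,L_1,\ldots,T_n,L_n)$. By \eqref{eq:sep} and \eqref{eq:gmf}, the
parabolic points with $T_p=T+O(1)$ are the centres of disjoint balls of
radius comparable to $e^{-T}$ and measure comparable to $e^{-\delta T}$.
Thus there are $O(e^{\delta T_1})$ choices of $p_1$. Given $p_i$, the ball
at $p_{i+1}$ lies in $B(p_i,Ce^{-T_i-L_i})$, which has measure
$O(e^{-\delta T_i-aL_i})$ by \eqref{eq:gmf}. This leaves
$O(e^{\delta(T_{i+1}-T_i)-aL_i})$ choices of $p_{i+1}$. Altogether there
are at most
\[
K(w)=C^ne^{\delta T_n-aS_n}
\]
choices of $p_n$.

Let $Y(w,p_n)$ be the set of $y$ with the data $w$ and $p_n$. Its diameter
is $O(e^{-t_n})$. Given $\varepsilon>0$, call it bad if
$\nu(Y(w,p_n))<e^{-\varepsilon t_n}/K(w)$. There are at most $t^{O(\log t)}$
sequences $w$ with $t_n=t$, so the measures of the bad sets have a finite
sum. By the Borel--Cantelli lemma, and since $\varepsilon$ is arbitrary,
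$\nu$-a.e.\ $y$ satisfies
\[
-\log\nu(B(y,Ce^{-t_n}))\leq\delta T_n-aS_n+o(t_n).
\]
Fix such a $y$ for which \eqref{eq:def} also holds. Together with
\eqref{eq:cost}, this gives
\[
\gamma't_n\leq(2sv-a)S_n-(su-\delta)T_n-b\sum_{i<n}T_i+o(t_n).
\]
By \eqref{eq:order} we have $T_i\geq2S_i-O(i)$, and hence
$t_n\geq S_n+S_{n+1}-O(n)$. Let $0<\gamma<\gamma'$ and
$W_n=\sum_{i<n}S_i$. Using \eqref{eq:identities} and $n^2=o(t_n)$, we get
for all large $n$
\[
\gamma(S_n+S_{n+1})\leq(1-2b)S_n-2bW_n.
\]

It remains to optimise the growth rate of the excursions, much as in the
work of Y.~Bugeaud and L.~Liao \cite{BugeaudLiao} on runs of digits. Put
$x_n=S_n/W_n$. Then $S_{n+1}=x_{n+1}(1+x_n)W_n$, so that
\[
0<x_{n+1}\leq\frac{(1-2b-\gamma)x_n-2b}{\gamma(1+x_n)}.
\]
In particular $1-2b-\gamma>0$, and the right side is a bounded, increasing
and continuous function of $x_n\geq0$. Therefore $x=\limsup_nx_n$ is finite
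and satisfies
\[
\gamma x(1+x)\leq(1-2b-\gamma)x-2b.
\]
Since $b>0$, this means that $x>0$ and $\gamma\leq\psi(x)$. The upper bound
in \eqref{eq:goal} follows.

\subsection{The lower bound in \eqref{eq:goal}}

\begin{lemma} \label{lem:children}
For every parabolic point $p$ and every $L\geq1$, there are
$\lfloor e^L\rfloor$ parabolic points $q$ with
\[
|q-p|\asymp e^{-T_p-L}\qquad\text{and}\qquad T_q=T_p+2L+O(1),
\]
where the constants do not depend on $p$ or $L$.
\end{lemma}

\begin{proof}
Map the disc to the upper half-plane so that $p$ goes to $\infty$, the
horodisc $\mathcal H_p$ to $\{\operatorname{Im}z>1\}$, and the origin to
$\mathrm ie^{-T_p}$. There are finitely many cusps, so the stabiliser of
$\infty$ is generated by a translation of length comparable to $1$, and the
family contains a horodisc of Euclidean diameter $d\asymp1$. Among the
translates of this horodisc there are $\lfloor e^L\rfloor$ whose base
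points $\xi$ satisfy $\xi\asymp e^L$. If $q$ is the point of the circle that
corresponds to $\xi$, then
\[
|q-p|=\frac{2e^{-T_p}}{\sqrt{\xi^2+e^{-2T_p}}}
\qquad\text{and}\qquad
T_q=\log\frac{\xi^2+e^{-2T_p}}{de^{-T_p}}.
\qedhere
\]
\end{proof}

Fix $x>0$ such that $\gamma=\psi(x)>0$. Then $(1-2b)x>2b$. By
\eqref{eq:identities}, $1-2b=1-2su+2sv<2sv$, and so $x>2(u-1)$. Take a
parabolic point $p_0$ for which $\sigma_0=T_{p_0}$ is large, and put
\[
\sigma_n=(1+x)^n\sigma_0,\qquad L_n=x\sigma_n/2,\qquad t_n=\sigma_n+L_n.
\]
The inequality $x>2(u-1)$ gives
\[
\sigma_n<u\sigma_n<t_n<v\sigma_{n+1}<\sigma_{n+1}.
\]

Build a tree with root $p_0$ as follows. The children of a point $p$ of
generation $n$ are the points given by Lemma~\ref{lem:children} with
$L=(\sigma_{n+1}-T_p)/2$. Then $T_p=\sigma_n+O(1)$ and $L=L_n+O(1)$,
uniformly in $n$. If $\sigma_0$ is large, then by \eqref{eq:sep} different
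points of a generation have no common children, and every branch $(p_n)$
converges to a point $y\in X$ with $|y-p_n|\asymp e^{-t_n}$. Let $\nu$ be
the distribution of $y$ when each child is chosen uniformly at random.

The excursion of such a $y$ at $p_n$ is $(\sigma_n,L_n)$ up to bounded
errors. By \eqref{eq:heavy}, all but $O(1)$ of the scales in
$[u\sigma_n,v\sigma_{n+1}]$ are heavy. Thus $y\in H_\varphi$, and for
$\sigma_n\leq j\leq\sigma_{n+1}$,
\[
c_\varphi(y,j)\leq s\ell(j)+O(n),
\]
where $\ell(t)$ is the length of
$[0,t]\setminus\bigcup_i[u\sigma_i,v\sigma_{i+1}]$.

A given point of generation $n$ is chosen with probability
$\exp(-\sum_{i<n}L_i+O(n))$. By \eqref{eq:sep}, the branches that end in
$B(y,e^{-j})$ pass through $O(1)$ points of generation $n$, and through
$O(e^{\sigma_{n+1}-j})$ points of generation $n+1$. Therefore
\[
-\log\nu(B(y,e^{-j}))-c_\varphi(y,j)\geq\Phi(j)-O(n),
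\]
where
\[
\Phi(t)=\sum_{i<n}L_i+\max(0,\ t-t_n)-s\ell(t)
\qquad\text{for }\sigma_n\leq t\leq\sigma_{n+1}.
\]

The function $\Phi$ is continuous and piecewise linear. Between the points
$\sigma_n$, $u\sigma_n$, $t_n$, $v\sigma_{n+1}$ and $\sigma_{n+1}$ its slopes
are $-s$, $0$, $1$ and $1-s$. So $\Phi(t)-\gamma t$ is concave on
$[t_n,\sigma_{n+1}]$ and decreasing on $[\sigma_{n+1},t_{n+1}]$, and its
minimum on $[t_n,t_{n+1}]$ is attained at an endpoint. Finally,
\begin{align*}
\Phi(t_n)
&=\frac{\sigma_n}{2}-su\sigma_n+s\sum_{i<n}(v\sigma_{i+1}-u\sigma_i)+O(1)\\
&=\Bigl(\frac12-b-\frac bx\Bigr)\sigma_n+O(1)
=\gamma t_n+O(1).
\end{align*}
Hence $\Phi(t)\geq\gamma t-O(1)$ for all $t\geq t_0$. Since $n=O(\log j)$,
the measure $\nu$ satisfies \eqref{eq:def}, and $D_\mu(s)\geq\psi(x)$. This
completes the proof of \eqref{eq:goal}.
\qed

\end{document}
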